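# A short proof of the weighted Ionescu–Wainger theorem for canonical fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the weighted, operator-valued Ionescu–Wainger multiplier theorem of Kosz, Mirek, Słomian and Zhang, with the same support condition and the same optimal loss $N^{O(1/\log\log N)}$. The proof uses no superorthogonality and no square functions. For an even exponent, the extremizer in Hölder's inequality is a polynomial in the function being estimated, so it involves only denominators up to a fixed power of $N$. On these denominators the cutoff $q\le N$ agrees with the Fourier transform of a kernel with small $L^1$ norm.

## 1. Introduction

### Statement

Write $e(t)=e^{2\pi it}$ and $p'=p/(p-1)$. For $\alpha\in(\mathbb Q/\mathbb Z)^d$, let $q(\alpha)$ be its reduced denominator, that is, its order in this group. The *canonical fractions* are
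$$\mathcal R_N=\{\alpha\in(\mathbb Q/\mathbb Z)^d:\ q(\alpha)\le N\}.$$
For a weight $G:(\mathbb Q/\mathbb Z)^d\to\mathbb C$, put
$$U_G=\sup_{Q\ge1}\ Q^{-d}\sum_{y\in(\mathbb Z/Q\mathbb Z)^d}\Big|\sum_{\alpha:\,Q\alpha=0}G(\alpha)e(\alpha\cdot y)\Big|.$$
An *Ionescu–Wainger weight* [KMSZ] is a weight such that $U_G<\infty$, $G(0)=1$, and $G(\alpha+\beta)=G(\alpha)G(\beta)$ whenever $q(\alpha)$ and $q(\beta)$ are coprime.

Let $H_1,H_2$ be separable Hilbert spaces, and let $m:\mathbb R^d\to L(H_1,H_2)$ be bounded, measurable and compactly supported. Denote by $A_p(m)\in[0,\infty]$ the norm of the Fourier multiplier operator with symbol $m$ from $L^p(\mathbb R^d;H_1)$ to $L^p(\mathbb R^d;H_2)$. We study the operator $T$ on $\mathbb Z^d$ with symbol $\sum_{\alpha\in\mathcal R_N}G(\alpha)m(\xi-\alpha)$. With $\hat f(\xi)=\sum_nf(n)e(-n\cdot\xi)$, it is given by
$$Tf(n)=\sum_{\alpha\in\mathcal R_N}G(\alpha)\int_{\mathbb R^d}m(\xi)\hat f(\alpha+\xi)\,e\big(n\cdot(\alpha+\xi)\big)\,d\xi .$$

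**Theorem 1.** *Let $d,r\ge1$ and $N\ge10$ be integers, and let $0<\varepsilon\le(4rN^{2r})^{-1}$. Suppose that $m$ is supported in $[-\varepsilon/2,\varepsilon/2]^d$ and that $U_G<\infty$. Then, for $(2r)'\le p\le 2r$ and $f\in\ell^2\cap\ell^p(\mathbb Z^d;H_1)$,*
$$\|Tf\|_{\ell^p}\le C_d\,N^{Cr/\log\log N}\,U_G\,A_p(m)\,\|f\|_{\ell^p}.$$
*Here $C$ is absolute and $C_d$ depends only on $d$.*

This contains the main theorem of Kosz, Mirek, Słomian and Zhang.

**Corollary 2** ([KMSZ, Theorem 1.9]). *In the setting of Theorem 1, let $G$ be an Ionescu–Wainger weight and let $A_{2r}(m)\le\mathbf A$. Then*
$$\|Tf\|_{\ell^p}\le C_d\,N^{Cr/\log\log N}\,U_G\|G\|_{\ell^\infty(\mathcal R_N)}\,\mathbf A\,\|f\|_{\ell^p}$$
*for $2\le p\le2r$. The same holds for $(2r)'\le p<2$ provided that also $A_{2r}(m^*)\le\mathbf A$, which is automatic when $m$ is scalar.*

The proviso on the adjoint symbol $m^*$ is not printed in [KMSZ]. It is implicit there, since the range $p<2$ is deduced by duality. We show in Section 5 that the operator-valued statement is false without it.

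### Previous results

Ionescu and Wainger [IW] proved the first theorem of this kind, for $G=1$, an enlarged set of fractions, and $\varepsilon$ exponentially small in a power of $N$. Mirek [M] improved the bound. Mirek, Stein and Zorin-Kranich [MSZ] extended the theorem to Hilbert spaces, and Pierce [P] recast the proof in terms of superorthogonality. Tao [T] simplified the proof and removed the logarithmic losses.

Kosz, Mirek, Peluse, Wan and Wright [KMPWW] obtained the theorem for canonical fractions, with $G=1$ and loss $N^{O_r(\log\log\log N/\log\log N)}$. The weights and the loss $N^{O_r(1/\log\log N)}$ are due to [KMSZ]. Słomian [S] proved that this loss is optimal for $p\ne2$, up to the constant in the exponent.

All these proofs of upper bounds follow the scheme of [IW]: orthogonality of denominators, then orthogonality of numerators, then a square function estimate. To my knowledge, the only previous proof of Corollary 2 is the one in [KMSZ]. Besides these three steps, it uses a probabilistic partition of the denominators, a divisor estimate based on the prime number theorem, the sampling principle of [MSW], and the Marcinkiewicz–Zygmund theorem.

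### What is new

The main contribution is a proof that uses none of those ingredients. It has three parts.

1. On denominators up to $N^{2r}$, the indicator of $\mathcal R_N$ is the Fourier transform of a kernel with small $L^1$ norm (Lemma 3).
2. Poisson summation gives an exact sampling identity for the exponent $2r$ (Lemma 4).
3. One application of Hölder's inequality combines the two (Proposition 5).

Beyond elementary Fourier analysis, the only tool is the Riesz–Thorin theorem for Hilbert-valued functions [HNVW, Theorem 2.2.1]. We use it in this form: a linear operator of norm at most $D$ on $L^{p_0}$ and on $L^{p_1}$ has norm at most $D$ for all intermediate exponents.

Theorem 1 is also somewhat stronger than Corollary 2. The weight need not be multiplicative, the factor $\|G\|_{\ell^\infty}$ disappears, and $m$ need only be a multiplier at the exponent $p$ in question.

Several ideas are borrowed. Lifting from $\mathbb Z^d$ to $\mathbb R^d\times(\mathbb Z/Q\mathbb Z)^d$ is the adelic viewpoint of [KMT] and [T]. In [T], the estimates for the lift are derived from superorthogonality. Probability measures that depend polynomially on a parameter are familiar from Riesz products and noise operators, as in [Bon]. The Haar measure case of Proposition 5 is an analogue of Bourgain's theorem on low-degree projections in product spaces [Bou]. Lemma 3 also uses a form of Perron's formula, and the splitting into small and large primes from the usual proof of the divisor bound.

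## 2. A kernel with small $L^1$ norm

Let $M\ge N\ge10$ be integers, let $Q=M!$, and let $Y=(\mathbb Z/Q\mathbb Z)^d$ with the uniform probability measure. The dual group $\hat Y=(Q^{-1}\mathbb Z/\mathbb Z)^d$ contains $\mathcal R_M$. We write $\hat\nu(\alpha)=\int_Y\nu(y)e(-\alpha\cdot y)\,dy$.

**Lemma 3.** *There is a function $\nu:Y\to\mathbb C$ such that*
$$\hat\nu(\alpha)=\mathbf 1_{\mathcal R_N}(\alpha)\quad\text{for all }\alpha\in\mathcal R_M,\qquad\|\nu\|_{L^1(Y)}\le M^{C_0/\log\log M},$$
*where $C_0$ is absolute.*

*Proof.* Put $\Lambda=\log M/\log\log M$. For $h:\{1,\dots,M\}\to\mathbb C$, define
$$\|h\|_*=\inf\big\{\|\nu\|_{L^1(Y)}:\ \hat\nu(\alpha)=h(q(\alpha))\text{ for all }\alpha\in\mathcal R_M\big\}.$$
This is a norm, and convolution shows that $\|h_1h_2\|_*\le\|h_1\|_*\|h_2\|_*$. We use $q$ for the variable of $h$. We must prove that $\|\mathbf 1_{q\le N}\|_*\le\exp(O(\Lambda))$.

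*Step 1: one prime.* Let $l$ be a prime, and let $v_l(q)$ be the exponent of $l$ in $q$. For $j\ge0$, the set $\{\alpha\in\hat Y:v_l(q(\alpha))\le j\}$ is a subgroup. Its indicator is the Fourier transform of the uniform probability density on its annihilator. Hence $\|\mathbf 1_{v_l(q)\le j}\|_*\le1$, and likewise $\|1\|_*\le1$.

Let $J=\lfloor\log_2M\rfloor$. For $q\le M$ and $\rho\in\mathbb C$, with $0^0=1$, we have the telescoping identity
$$\rho^{v_l(q)}=\rho^J+\sum_{j=0}^{J-1}(\rho^j-\rho^{j+1})\mathbf 1_{v_l(q)\le j}.$$
If $0\le\rho\le1$, the coefficients are nonnegative and sum to $1$. Therefore
$$\|\rho^{v_l(q)}\|_*\le\begin{cases}1&\text{if }0\le\rho\le1,\\ 2J+1&\text{if }|\rho|=1.\end{cases}\tag{1}$$

*Step 2: we show that $\|q^{it}\|_*\le\exp(O(\Lambda))$, uniformly in $t\in\mathbb R$.* Write $q^{it}=\prod_l(l^{it})^{v_l(q)}$ and put $R=\sqrt{\log M}$. By (1), the product over the primes $l\le R$ has norm at most $(2J+1)^R\le\exp(O(\Lambda))$.

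For the remaining primes, set
$$\rho_l(u)=\tfrac12+u\sin(t\log l)+u^2\big(\tfrac12-\cos(t\log l)\big),\qquad h_u(q)=\prod_{R<l\le M}\rho_l(u)^{v_l(q)}.$$
At the imaginary unit $u=i$ we have $\rho_l(i)=l^{it}$, so it remains to bound $\|h_i\|_*$. For $u\in[-\frac13,\frac13]$,
$$|\rho_l(u)-\tfrac12|\le\tfrac13+\tfrac19\cdot\tfrac32=\tfrac12 .$$
For such $u$ we thus have $\rho_l(u)\in[0,1]$, and (1) gives $\|h_u\|_*\le1$.

An integer $q\le M$ has at most $\log M/\log R=2\Lambda$ prime factors exceeding $R$, counted with multiplicity. So $h_u(q)$ is a polynomial in $u$ of degree at most $k=\lfloor4\Lambda\rfloor$. Lagrange interpolation at the nodes $u_j=-\frac13+\frac{2j}{3k}$, $0\le j\le k$, gives
$$h_i=\sum_{j=0}^kh_{u_j}\prod_{j'\ne j}\frac{i-u_{j'}}{u_j-u_{j'}}.$$
Since $|i-u_{j'}|\le\frac43$, we obtain
$$\|h_i\|_*\le\sum_{j=0}^k\frac{(2k)^k}{j!\,(k-j)!}=\frac{(4k)^k}{k!}\le(4e)^k\le\exp(O(\Lambda)).$$

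*Step 3: the cutoff.* Define $a>b>0$ by $a-b=\log N$ and $a+b=\log(N+1)$. The trapezoid $(2b)^{-1}\mathbf 1_{[-a,a]}*\mathbf 1_{[-b,b]}$ takes the value $\mathbf 1_{q\le N}$ at the point $\log q$. By Fourier inversion,
$$\mathbf 1_{q\le N}=\int_{\mathbb R}q^{it}\,\frac{\sin(at)\sin(bt)}{\pi bt^2}\,dt .$$
The fraction is at most $\min\{a,\,|t|^{-1},\,b^{-1}t^{-2}\}$ in absolute value. Its $L^1$ norm is therefore at most $4+2\log(a/b)=O(\log N)$. By Step 2,
$$\|\mathbf 1_{q\le N}\|_*\le O(\log N)\exp(O(\Lambda))\le\exp(O(\Lambda)).\qquad\square$$

## 3. Sampling and duality

From now on, put
$$s=2r,\qquad M=N^s,\qquad\varepsilon=\frac1{2sM}.$$
This is the largest $\varepsilon$ allowed in Theorem 1, so there is no loss of generality. Take $Q$, $Y$ and $\nu$ from Section 2.

Let $X=\mathbb R^d\times Y$, with the product Haar measure $dz$. Embed $\mathbb Z^d$ in $X$ by $\iota(n)=(n,\,n\bmod Q)$, and let $\sigma$ be counting measure on $\iota(\mathbb Z^d)$.

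Let $H$ be a separable Hilbert space with norm $|\cdot|$. Call $F:X\to H$ *low-frequency* if
$$F(x,y)=\sum_{\alpha\in\mathcal R_N}F_\alpha(x)e(\alpha\cdot y),$$
where each $F_\alpha$ is a Schwartz function with Fourier transform supported in $[-\varepsilon,\varepsilon]^d$. We will use the following trivial fact twice:
$$\text{a signed sum of at most $s$ elements of $\mathcal R_N$ lies in $\mathcal R_M$.}\tag{2}$$

**Lemma 4.** *If $F$ is low-frequency, then for every $w\in X$,*
$$\int_X|F(z-w)|^s\,d\sigma(z)=\int_X|F(z)|^s\,dz.$$

*Proof.* Translates of low-frequency functions are low-frequency, so we may take $w=0$. Expand $|F|^s=\langle F,F\rangle^r$. By (2), this is a finite sum of terms $W(x)e(\beta\cdot y)$ with $\beta\in\mathcal R_M$. Here $W$ is a scalar Schwartz function, and $\hat W$ is supported in $\{|\xi|_\infty\le s\varepsilon\}$, where $s\varepsilon=1/(2M)$.

By Poisson summation, the $\sigma$-integral of such a term is
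$$\sum_{n\in\mathbb Z^d}W(n)e(\beta\cdot n)=\sum_{\xi\in\mathbb Z^d-\beta}\hat W(\xi).$$
Every nonzero $\xi\in\mathbb Z^d-\beta$ satisfies $|\xi|_\infty\ge1/q(\beta)\ge1/M$. So the sum equals $\hat W(0)$ if $\beta=0$, and vanishes otherwise. This is also the Haar integral of the term. $\square$

Fix a real even Schwartz function $\phi$ on $\mathbb R^d$ such that $\hat\phi$ is supported in $[-1,1]^d$ and equals $1$ on $[-\frac12,\frac12]^d$. Define two kernels on $X$:
$$K(x,y)=\varepsilon^d\phi(\varepsilon x)\sum_{\alpha\in\mathcal R_N}e(\alpha\cdot y),\qquad\widetilde K(x,y)=\varepsilon^d\phi(\varepsilon x)\,\nu(y).$$
The kernel $K$ is real and even, because $\mathcal R_N=-\mathcal R_N$. By Lemma 3,
$$D:=\|\widetilde K\|_{L^1(X)}\le\|\phi\|_{L^1}\,N^{2C_0r/\log\log N}.\tag{3}$$

The next proposition is the key step.

**Proposition 5.** *Let $\mu$ be either $\sigma$ or Haar measure on $X$. Let $f:X\to H$ be bounded, measurable and compactly supported, and put*
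$$F(z)=\int_XK(z-w)f(w)\,d\mu(w).$$
*Then $F$ is low-frequency and $\|F\|_{L^s(X)}\le D\,\|f\|_{L^s(\mu)}$.*

*Proof.* Each coefficient $F_\alpha$ is the convolution of $\varepsilon^d\phi(\varepsilon\,\cdot)$ with a finite, compactly supported $H$-valued measure. Thus $F$ is low-frequency, and in particular $\|F\|_{L^s(X)}<\infty$.

Put $\Phi=\langle F,F\rangle^{r-1}F$. By (2), all frequencies of $\Phi$ in the variable $y$ lie in $\mathcal R_M$, where $\hat\nu=\mathbf 1_{\mathcal R_N}$. Hence
$$K*\Phi=\widetilde K*\Phi\quad\text{everywhere on }X,$$
where convolution is taken with respect to Haar measure. Since $K$ is real and even, Fubini's theorem and Hölder's inequality give
$$\|F\|_{L^s(X)}^s=\int_X\langle F,\Phi\rangle\,dz=\int_X\langle f,K*\Phi\rangle\,d\mu\le\|f\|_{L^s(\mu)}\,\|\widetilde K*\Phi\|_{L^{s'}(\mu)}.$$

Now $|\Phi|^{s'}=|F|^s$. So every translate of $\Phi$ has $L^{s'}(\mu)$ norm exactly $\|F\|_{L^s(X)}^{s-1}$. For Haar measure this is translation invariance, and for $\sigma$ it is Lemma 4. By Minkowski's inequality,
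$$\|\widetilde K*\Phi\|_{L^{s'}(\mu)}\le\int_X|\widetilde K(w)|\,\|\Phi(\cdot-w)\|_{L^{s'}(\mu)}\,dw=D\,\|F\|_{L^s(X)}^{s-1}.$$
Combine the last two displays and, if $F\neq0$, divide by $\|F\|_{L^s(X)}^{s-1}$. $\square$

## 4. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* For a finitely supported $f:\mathbb Z^d\to H$, define its lift to $X$ by
$$Lf(z)=\sum_{n\in\mathbb Z^d}K(z-\iota(n))f(n).$$
We claim that
$$\|Lf\|_{L^p(X)}\le D\,\|f\|_{\ell^p}\qquad(s'\le p\le s).\tag{4}$$

For $p=s$, this is Proposition 5 with $\mu=\sigma$. For $p=s'$, let $g:X\to H$ be bounded, measurable and compactly supported. Lemma 4 and Proposition 5 for Haar measure give
$$\|K*g\|_{L^s(\sigma)}=\|K*g\|_{L^s(X)}\le D\|g\|_{L^s(X)}.$$
Consequently,
$$\Big|\int_X\langle Lf,g\rangle\,dz\Big|=\Big|\sum_n\big\langle f(n),(K*g)(\iota(n))\big\rangle\Big|\le D\,\|f\|_{\ell^{s'}}\|g\|_{L^s(X)}.$$
This proves (4) for $p=s'$ by duality. The Riesz–Thorin theorem gives the remaining exponents.

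Let $S$ be the multiplier operator on $X$ with symbol $G(\alpha)m(\xi)$. It is the composition of the multiplier $m$ in the variable $x$ with a convolution in the variable $y$. The kernel of that convolution has $L^1(Y)$ norm at most $U_G$, by the definition of $U_G$. So $S$ has $L^p$ operator norm at most $U_GA_p(m)$.

The Fourier transform of the lift is
$$\widehat{Lf}(\xi,\alpha)=\hat\phi(\xi/\varepsilon)\,\mathbf 1_{\mathcal R_N}(\alpha)\,\hat f(\alpha+\xi),\qquad(\xi,\alpha)\in\mathbb R^d\times\hat Y,$$
and $\hat\phi(\xi/\varepsilon)=1$ on the support of $m$. Let $f:\mathbb Z^d\to H_1$ and $g:\mathbb Z^d\to H_2$ be finitely supported. The definition of $T$ and Plancherel's theorem on $X$ give
$$\sum_n\langle Tf(n),g(n)\rangle=\sum_{\alpha\in\mathcal R_N}G(\alpha)\int_{\mathbb R^d}\big\langle m(\xi)\hat f(\alpha+\xi),\hat g(\alpha+\xi)\big\rangle\,d\xi=\int_X\langle SLf,Lg\rangle\,dz.$$
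Both $p$ and $p'$ lie in $[s',s]$. By (4), the right side is at most
$$D^2\,U_G\,A_p(m)\,\|f\|_{\ell^p}\|g\|_{\ell^{p'}}$$
in absolute value. By duality and (3), the theorem holds for finitely supported $f$, with $C=4C_0$ and $C_d=\|\phi\|_{L^1}^2$. Since $T$ is bounded on $\ell^2$, truncation and Fatou's lemma extend the bound to all $f\in\ell^2\cap\ell^p$. $\square$

*Proof of Corollary 2.* We have $\|G\|_{\ell^\infty(\mathcal R_N)}\ge G(0)=1$, so it suffices to show that $A_p(m)\le\mathbf A$.

By duality, $A_p(m)=A_{p'}(m^*)$. For a scalar symbol, the isometry $f(x)\mapsto\overline{f(-x)}$ shows that $A_p(\overline m)=A_p(m)$. Thus a scalar symbol satisfies $A_{s'}(m)=A_s(m)$, and interpolation gives $\|m\|_\infty=A_2(m)\le A_s(m)$.

For an operator-valued symbol, apply this to the scalar symbols $\langle m(\xi)u,v\rangle$, with $u$ and $v$ in countable dense subsets of the unit spheres. This gives
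$$A_2(m)\le\operatorname*{ess\,sup}_\xi\|m(\xi)\|\le A_s(m).$$
By interpolation, $A_p(m)\le A_s(m)\le\mathbf A$ for $2\le p\le s$. For $s'\le p<2$, the same inequality for $m^*$ gives $A_p(m)=A_{p'}(m^*)\le A_s(m^*)\le\mathbf A$. $\square$

## 5. Two remarks

**The proviso in Corollary 2 cannot be omitted.** Take $d=1$, $G=1$, $r\ge2$ and $(2r)'\le p<2$, and fix $N$ and $\varepsilon$. Split $[0,\varepsilon/2]$ into intervals $I_1,\dots,I_k$ of length $\tau=\varepsilon/(2k)$. Let $m=(\mathbf 1_{I_1},\dots,\mathbf 1_{I_k})$, with values in $L(\mathbb C,\mathbb C^k)$.

Rubio de Francia's inequality [RdF] states that, for $2\le s<\infty$, the square function formed from any family of disjoint frequency intervals is bounded on $L^s(\mathbb R)$, with a constant depending only on $s$. So $A_{2r}(m)$ is bounded uniformly in $k$.

Define $f$ by $\hat f=\mathbf 1_{[0,\varepsilon/2]}$ on $\mathbb R/\mathbb Z$. Then $f\in\ell^2\cap\ell^p$, and $f$ does not depend on $k$. Only $\alpha=0$ contributes to $Tf$, and
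$$|Tf(n)|=\sqrt k\,\Big|\int_0^\tau e(n\xi)\,d\xi\Big|\ge\frac2\pi\sqrt k\,\tau\qquad\text{for }|n|\le\frac1{2\tau}.$$
Hence $\|Tf\|_{\ell^p}\ge c_{\varepsilon,p}\,k^{1/p-1/2}$, which tends to infinity with $k$. For operator-valued symbols and $p<2$, there is therefore no bound in terms of $A_{2r}(m)$ alone.

**The uniform theorem for Ionescu–Wainger fractions.** The same argument gives a bound that is uniform in the family of denominators, as in [T]. Let $\mathcal B$ be a finite nonempty set of pairwise coprime positive integers, and take $Q=\prod_{b\in\mathcal B}b$. For $\alpha\in\hat Y$, let $\omega(\alpha)$ be the number of $b\in\mathcal B$ that are not coprime to $q(\alpha)$.

Fix $k\ge1$. In Sections 3 and 4, replace $\mathcal R_N$ by $\{\omega\le k\}$ and $\mathcal R_M$ by $\{\omega\le sk\}$. Take $M=(\max\mathcal B)^{sk}$ and $\varepsilon=1/(2sM)$. Only Lemma 3 needs a substitute. For $0\le u\le1$, the function
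$$u^{\omega(\alpha)}=\prod_{b\in\mathcal B}\big(u+(1-u)\mathbf 1_{\gcd(b,q(\alpha))=1}\big)$$
is the Fourier transform of a probability density, as in Step 1. Inverting a Vandermonde matrix gives constants $c_j$, depending only on $s$ and $k$, such that
$$\mathbf 1_{\omega\le k}=\sum_{j=0}^{sk}c_j\Big(\frac j{sk}\Big)^{\omega}\qquad(\omega=0,1,\dots,sk).$$
So we can take $\|\nu\|_{L^1}\le\sum_j|c_j|$. Theorem 1 then holds for these fractions with a constant depending only on $d$, $r$ and $k$. We do not recover the explicit dependence on $r$ and $k$ obtained in [T].
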